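\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\WN}{\mathcal{W}_{\mathbf{N}}}
\newcommand{\WS}{\mathcal{W}^{\mathrm{sk}}_{\mathbf{N}}}
\newcommand{\vd}[1]{\frac{\delta #1}{\delta L}}
\DeclareMathOperator{\Res}{Res}
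\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Matrix GD realizations of SUSY W-algebras]{Matrix Gelfand-Dickey realizations of\\ the supersymmetric classical W-algebras for\\ $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd nilpotent element $f$ of $\gl(m|n)$, we show that the supersymmetric classical W-algebra $\W(\overline{\gl}(m|n),f)$ is freely generated by the coefficients of a matrix superdifferential operator $L$, and that its entire bracket is given by the quadratic Gelfand-Dickey formula for $L$. Requiring $L$ to be skew-adjoint gives the W-algebras attached to all embeddings of $\osp(1|2)$ in $\osp(m|2n)$. This extends a theorem of Carpentier and Suh on the principal nilpotent elements of $\gl(n+1|n)$ and $\gl(n|n)$. When the defining representation has dimension at least three, we construct on each of these W-algebras an integrable hierarchy of even flows which is Hamiltonian for the W-algebra bracket itself.
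\end{abstract}

\maketitle

\section{Introduction}

The generalized KdV hierarchies \cite{GD76} are isospectral deformations of a monic differential operator $L$ of order $N$. Their second Hamiltonian structure is described by one formula \cite{Adl79}: the flow generated by a functional $\smallint a$ is
\begin{equation}\label{eq:adler}
\frac{dL}{dt}=\Big(L\vd{a}\Big)_+L-L\Big(\vd{a}L\Big)_+ .
\end{equation}
Drinfeld and Sokolov \cite{DS85} identified this quadratic Gelfand-Dickey structure with the principal classical W-algebra of $\gl(N)$, and obtained the types $B$ and $C$ from operators with $L^*=\pm L$. Monic matrix operators correspond in the same way to nilpotent elements whose Jordan blocks have equal sizes, see \cite{FHM93} and, for Lie superalgebras, \cite{CLS24}. For an arbitrary nilpotent element of a classical Lie algebra, De Sole, Kac and Valeri \cite{DSKV16,DSKV18} constructed integrable hierarchies from a quasideterminant of Adler type attached to the longest Jordan blocks.

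Supersymmetric (SUSY) W-algebras \cite{MR94,MRS21} are attached to a Lie superalgebra $\g$ and an odd nilpotent element $f$. Their classical versions $\W(\bar\g,f)$ are SUSY Poisson vertex algebras (PVAs) in the sense of \cite{HK07}, so they carry an odd derivation $D$. Their structure was studied in \cite{Suh20}, and generators for principal $f$ were found in \cite{RSS23}. The Drinfeld-Sokolov method produces hierarchies on them under a semisimplicity assumption in the loop superalgebra \cite{DG98,CS21}. Carpentier and Suh \cite[Theorem 1.1]{CS24} proved that when $\g$ is $\gl(n+1|n)$ or $\gl(n|n)$ and $f$ is a single Jordan block, the bracket of $\W(\bar\g,f)$ is the scalar SUSY Gelfand-Dickey bracket of \cite{HN91,FR92}. They also proposed the goal of constructing integrable systems on all classical SUSY W-algebras.

Here we remove the restrictions on $m$, $n$ and $f$ from their theorem. Let $f\in\gl(m|n)$ be odd and nilpotent, with Jordan blocks of sizes $N_1\geq\dots\geq N_r$ generated by vectors of parities $\epsilon_1,\dots,\epsilon_r$. We write $\mathbf N$ for these data. Let $\WN$ be the differential superalgebra freely generated by the coefficients of the $r\times r$ matrix operator
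\begin{equation}\label{eq:L}
L_{ij}=\delta_{ij}D^{N_i}+\sum_{0\leq k<\min(N_i,N_j)}u_{ij,k}D^k,\qquad p(u_{ij,k})\equiv\epsilon_i+\epsilon_j+N_j+k \pmod 2.
\end{equation}
If the $N_i$ are not all equal, the flow \eqref{eq:adler} need not preserve the shape \eqref{eq:L}. On the other hand, that shape leaves some coefficients of $\vd{a}$ undetermined. We show in Lemma \ref{lem:gradient} that there is exactly one way to choose them so that the shape is preserved, and that they are differential polynomials given by a finite recursion. This is Dirac's prescription for constraints, and here it creates no nonlocal terms. With this definition of $\vd{a}$, the scalar formula holds in general.

\begin{thm}[Theorem \ref{thm:gl}]\label{intro:gl}
Let $f$ be any odd nilpotent element of $\g=\gl(m|n)$, and choose any good grading for $f$. There is an isomorphism of differential superalgebras $\WN\simeq\W(\bar\g,f)$ under which, for all $a,b\in\WN$,
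\begin{equation}\label{eq:GD}
\int\{a\,{}_\chi\, b\}\big|_{\chi=0}=(-1)^{p(a)}\int\str\Res\Big(\Big(L\vd{a}\Big)_+L\vd{b}-L\Big(\vd{a}L\Big)_+\vd{b}\Big).
\end{equation}
\end{thm}

A good grading always exists (Example \ref{ex:good}). The proof determines the full $\chi$-bracket, so we also obtain the following.

\begin{cor}
The right-hand side of \eqref{eq:GD} is a degree $1$ Lie superalgebra bracket on $\smallint\WN$. Up to isomorphism, the SUSY PVA $\W(\overline{\gl}(m|n),f)$ does not depend on the good grading.
\end{cor}

For $r=1$, Theorem \ref{intro:gl} is \cite[Theorem 1.1]{CS24}, up to an overall sign which depends on the normalization of the invariant form. The shape \eqref{eq:L}, the gauge slice behind it and the use of quasideterminants are adapted from \cite{DSKV16}. The Adler identity proved there concerns the quasideterminant attached to the longest blocks, whereas \eqref{eq:GD} covers all the generators.

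In the orthosymplectic case we assume, as in \cite{MR94,MRS21}, that $f$ belongs to a subalgebra $\osp(1|2)$. The bilinear form on $\mathbb C^{m|2n}$ then defines an adjoint $L^*$ of $L$.

\begin{thm}[Theorem \ref{thm:osp}]\label{intro:osp}
For every embedding of $\osp(1|2)$ in $\osp(m|2n)$, the algebra $\W(\overline{\osp}(m|2n),f)$ is the quotient of $\WN$ by the relation $L^*=-L$. Its bracket is given by \eqref{eq:GD}, with the variational derivatives chosen so that \eqref{eq:adler} also preserves this relation.
\end{thm}

For scalar operators, this reduction of the SUSY Gelfand-Dickey bracket goes back to Figueroa-O'Farrill and Ramos \cite{FR92}. Our last result is an application of the two realizations.

\begin{thm}[Theorem \ref{thm:int}]\label{intro:int}
Every W-algebra in Theorem \ref{intro:gl} with $m+n\geq3$, and every W-algebra in Theorem \ref{intro:osp}, has an infinite family of odd functionals in involution whose Hamiltonian flows are even, commuting and linearly independent. For $\gl(m|n)$ with $N_1$ even, the hierarchy is bi-Hamiltonian.
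\end{thm}

When $r=1$ and $N_1$ is even, this is the hierarchy of \cite{CS24}. When $r=1$ and $N_1$ is odd, the hierarchy of \cite{CS24} is Hamiltonian for an additional bracket of even parity, which we do not consider. For odd $N_1$ we use different flows, which are Hamiltonian for the W-algebra bracket. They come from multiplying an odd quasideterminant of $L$ by a covariant derivative. This is a matrix version of a device known for scalar operators: multiplication by $D$ yields the Lax operators of the super KdV equation \cite{MR85} and of the Inami-Kanno hierarchies \cite{IK92}, see also \cite{Liu97,DG98}.

\section{Supersymmetric classical W-algebras}

\subsection{SUSY PVAs and Hamiltonian derivations}\label{sec:PVA}

We work over $\mathbb C$, write $p(a)$ for the parity of $a$, and use the sign rule in all tensor products. A differential superalgebra $\mathcal P$ is a unital supercommutative algebra with an odd derivation $D$. We put $\partial=D^2$ and let $\smallint:\mathcal P\to\mathcal P/D\mathcal P$ be the projection. A derivation is \emph{evolutionary} if it supercommutes with $D$. The letter $d$ always denotes an even evolutionary derivation. Derivations and homomorphisms act on operators through their coefficients.

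Our conventions for SUSY PVAs are those of \cite[\S2.1]{CS24}. We use the axioms through the following consequences \cite[\S2]{CS21}. The map $H_a=\{a\,{}_\chi\,\cdot\,\}|_{\chi=0}$ is an evolutionary derivation of parity $p(a)+1$ which depends only on $\smallint a$. The bracket $\{\smallint a,\smallint b\}=\smallint H_a(b)$ is a degree $1$ Lie superalgebra bracket, and it is antisymmetric on odd functionals. If $\{\smallint a,\smallint b\}=0$, then $[H_a,H_b]=0$. If $\mathcal P$ is freely generated by elements $u_i$, then
\begin{align}
\int d(a)&=\sum_i\int d(u_i)\frac{\delta a}{\delta u_i},\label{eq:var}\\
H_a(u_j)&=\sum_i(-1)^{p(u_j)(p(a)+p(u_i))}\{u_i\,{}_D\,u_j\}\Big(\frac{\delta a}{\delta u_i}\Big).\label{eq:master}
\end{align}
Here $\{u\,{}_D\,v\}=\sum_k(-1)^{k(p(u)+p(v))+k(k-1)/2}(u_{(k)}v)D^k$ when $\{u\,{}_\chi\, v\}=\sum_k\chi^ku_{(k)}v$.

It is convenient to allow parameters. Let $\Lambda$ be the differential superalgebra generated by infinitely many odd constants and by infinitely many free differential variables of each parity, called \emph{test functions}. All differential superalgebras are tacitly tensored with $\Lambda$. Brackets with elements of $\Lambda$ vanish, homomorphisms fix $\Lambda$, and the derivations $d$ kill $\Lambda$. This has three uses.
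\begin{enumerate}
\item If $\smallint w\varphi=0$ for a test function $\varphi$ not occurring in $w$, then $w=0$. Hence \eqref{eq:var} characterizes the variational derivatives.
\item The derivations $H_a$ with $a$ odd determine the $\chi$-bracket: take $a=u_i\varphi$ in \eqref{eq:master}.
\item For an odd constant $\theta$ we have $H_{\theta a}=-\theta H_a$. This reduces statements on even functionals to statements on odd ones.
\end{enumerate}

\subsection{The reduction}

Let $V$ be a finite-dimensional superspace, and let $\g$ be $\gl(V)$ or $\osp(V)$ with the form $(x|y)=\str(xy)$. Consider a grading $\g=\bigoplus_{i\in\frac12\mathbb Z}\g(i)$ by the eigenvalues of the adjoint action of an even semisimple element, and put
\[
\n=\bigoplus_{i>0}\g(i),\qquad\bo=\bigoplus_{i\leq0}\g(i),\qquad\bo_+=\bigoplus_{i\geq0}\g(i).
\]
The grading is \emph{good} for an odd element $f\in\g(-\frac12)$ if $\ad f$ is injective on $\n$. By duality, this is equivalent to $[f,\bo]=\bigoplus_{i<0}\g(i)$. The Dynkin grading of a subalgebra $\osp(1|2)$ is good for its odd lowering operator.

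\begin{example}\label{ex:good}
Let $f\in\gl(V)$ be odd and nilpotent, with a homogeneous Jordan basis $f^kt_i$. Give $f^kt_i$ the degree $-k/2$. An element of $\n$ kills all the $t_i$, so it vanishes if it supercommutes with $f$. Thus this grading is good.
\end{example}

The affine SUSY PVA $\V(\bar\g)$ is freely generated by the parity reversed space $\bar\g$, with
\[
\{\bar x\,{}_\chi\,\bar y\}_{\mathrm{aff}}=(-1)^{p(x)}\big(\overline{[x,y]}+\chi(x|y)\big).
\]
Let $\rho:\V(\bar\g)\to\V(\bar\bo)$ be the differential algebra homomorphism which fixes $\bar\bo$ and sends $\bar v$ to $-(f|v)$ for $v\in\n$. For a good grading, the SUSY classical W-algebra is
\[
\W(\bar\g,f)=\{w\in\V(\bar\bo)\mid\rho\{\bar v\,{}_\chi\, w\}_{\mathrm{aff}}=0\text{ for all }v\in\n\},
\]
with the SUSY PVA bracket $\rho\{\cdot\,{}_\chi\,\cdot\}_{\mathrm{aff}}$, see \cite{Suh20,CS21,CS24}.

\subsection{Lax operators}

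Take homogeneous bases of $\g$ with $(q^i|q_j)=\delta_{ij}$. For $a\in\V(\bar\g)$, put
\[
Q=\sum_iq^i\otimes\bar q_i,\qquad\xi_a=\sum_iq_i\otimes\frac{\delta a}{\delta\bar q_i}.
\]
We extend the supertrace by $\str(x\otimes w)=\str(x)w$, and the form accordingly. Then $(Q|y)=\bar y$ for $y\in\g$, and \eqref{eq:var} reads $\smallint d(a)=\smallint(d(Q)|\xi_a)$.

\begin{lem}\label{lem:affine}
For odd $a\in\V(\bar\g)$ we have $H^{\mathrm{aff}}_a(Q)=[D+Q,\xi_a]$.
\end{lem}

\begin{proof}
The element $\varphi_i=\delta a/\delta\bar q_i$ has parity $p(q_i)$. By \eqref{eq:master},
\[
H^{\mathrm{aff}}_a(\bar y)=\sum_i(-1)^{p(y)p(q_i)}\,\overline{[q_i,y]}\,\varphi_i+\sum_i(-1)^{p(q_i)}(q_i|y)D(\varphi_i).
\]
The first sum is $(Q|[\xi_a,y])=([Q,\xi_a]|y)$, and the second is $([D,\xi_a]|y)$.
\end{proof}

A \emph{Lax operator} over a differential superalgebra $\A$ is an operator $\LL=D-f+q$ with $q\in\bo_+\otimes\A$ odd. The gauge group consists of the $e^\nu$ with $\nu\in\n\otimes\A$ even, and it acts by conjugation. The universal Lax operator is $\LL^u=D+\rho(Q)$. Fix a graded subsuperspace $U$ with $\bo_+=U\oplus[f,\n]$, and call $\LL$ \emph{canonical} if $q\in U\otimes\A$.

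\begin{prop}[{\cite[Theorem 3.14]{CS21}, see also \cite[\S2.3]{CS24}}]\label{prop:canonical}
There is a unique even $\nu\in\n\otimes\V(\bar\bo)$ such that $\LL^c=e^\nu\LL^ue^{-\nu}$ is canonical. The coordinates of $\LL^c-D+f$ in a homogeneous basis of $U$ freely generate the differential superalgebra $\W(\bar\g,f)$.
\end{prop}

The uniqueness holds over any $\A$.

\begin{lem}\label{lem:free}
If $\LL$ and $e^\nu\LL e^{-\nu}$ are both canonical, then $\nu=0$.
\end{lem}

\begin{proof}
Suppose that $\nu_j$ is the nonzero component of $\nu$ of lowest degree $j$. The component of degree $j-\frac12$ of $e^\nu\LL e^{-\nu}-\LL$ is $[f,\nu_j]\neq0$. This contradicts $U\cap[f,\n]=0$.
\end{proof}

\begin{lem}\label{lem:xi}
Let $a\in\W=\W(\bar\g,f)$ be odd. There is an even $\xi\in\g\otimes\W$ such that
\[
H_a(\LL^c)=[\LL^c,\xi]\qquad\text{and}\qquad\int d(a)=\int\str\big(d(\LL^c)\,\xi\big)
\]
for all even evolutionary derivations $d$ of $\W$.
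\end{lem}

\begin{proof}
The derivation $\hat H=\rho\circ H_a^{\mathrm{aff}}$ of $\V(\bar\bo)$ extends $H_a$. By skew-symmetry and the definition of $\W$, we have $\rho H_a^{\mathrm{aff}}(\bar v)=0$ for $v\in\n$. So Lemma \ref{lem:affine} gives $\hat H(\LL^u)=[\LL^u,\xi_a]$. With $g=e^\nu$ as in Proposition \ref{prop:canonical}, it follows that
\begin{equation}\label{eq:Hc}
H_a(\LL^c)=\big[\LL^c,\ g\xi_ag^{-1}-\hat H(g)g^{-1}\big].
\end{equation}
Let $\kappa:\V(\bar\bo)\to\W$ be the differential algebra homomorphism with $\kappa(\LL^u)=\LL^c$. The operator $\kappa(\LL^c)=\kappa(g)\LL^c\kappa(g)^{-1}$ is canonical. By Lemma \ref{lem:free}, $\kappa(g)=1$, and therefore $\kappa$ is the identity on $\W$. Applying $\kappa$ to \eqref{eq:Hc} gives the first equality, with $\xi=\kappa(\xi_a)-\kappa(\hat H(g)g^{-1})$. The last term takes values in $\n$, which is orthogonal to $U$. Hence the chain rule gives
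\[
\int d(a)=\int d(\kappa(a))=\int\big(d(\LL^c)\,|\,\kappa(\xi_a)\big)=\int\big(d(\LL^c)\,|\,\xi\big).\qedhere
\]
\end{proof}

\section{Matrix Gelfand-Dickey brackets and the W-algebras of $\gl(m|n)$}

\subsection{Matrix pseudo-differential operators}\label{sec:psido}

For finite-dimensional superspaces $V'$ and $V''$, put
\[
\Psi(V',V'')=\Hom(V',V'')\otimes\A(\!(D^{-1})\!).
\]
The algebra $\A$ will be clear from the context. Write an element as $X=\sum_kX_kD^k$ with $X_k\in\Hom(V',V'')\otimes\A$. Then $X_+$ and $X_-$ are the sums over $k\geq0$ and $k<0$, and $\Res X=X_{-1}$. Orders are counted in powers of $D$. For $V'=V''$ we put $\Tr X=\smallint\str\Res X$. Both $\str$ and $\smallint\Res$ vanish on supercommutators (\cite{MR85}, \cite[Lemma 3.2]{CS24}), so
\[
\Tr(XY)=(-1)^{p(X)p(Y)}\Tr(YX).
\]
Given homogeneous bases, we define the entries of $X$ by $X(v'_j\otimes1)=\sum_iv''_i\otimes X_{ij}$. With this convention, composition is the ordinary product of matrices.

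\subsection{The quadratic Gelfand-Dickey map}\label{sec:GD}

Let $T$ and $B$ be superspaces with bases $t_1,\dots,t_r$ and $b_1,\dots,b_r$, where $p(t_i)=\epsilon_i$ and $p(b_i)\equiv\epsilon_i+N_i-1$. The matrix \eqref{eq:L} defines an element $L\in\Psi(B,T)$ which is odd, whatever the parities of the $N_i$. Put
\[
L_0=\operatorname{diag}(D^{N_1},\dots,D^{N_r}),\qquad
\T=\{Z\in\Psi(B,T)\mid Z=Z_+,\ \ord Z_{ij}<\min(N_i,N_j)\}.
\]
Thus $L\in L_0+\T$, and $d\mapsto d(L)$ is a bijection from the even evolutionary derivations of $\WN$ onto the odd part of $\T$. The operator $L_0^{-1}Z$ has negative order for $Z\in\T$. Hence $L$ is invertible and
\begin{equation}\label{eq:neg}
(L^{-1}Z)_+=0\qquad\text{for all }Z\in\T.
\end{equation}
For $X\in\Psi(T,B)$ we define
\begin{equation}\label{eq:J}
J(X)=(LX)_+L-L(XL)_+=L(XL)_--(LX)_-L.
\end{equation}

\begin{defn}\label{def:gradient}
A \emph{gradient} of $a\in\WN$ is an element $X\in\Psi(T,B)$ of parity $p(a)$ such that $\smallint d(a)=\Tr(d(L)X)$ for all $d$. It is \emph{admissible} if $J(X)\in\T$.
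\end{defn}

We will use the following filtration. Put $\wt(b_i)=N_i/2$ and $\wt(t_i)=-N_i/2$. A term of order $k$, in the entry which takes a basis vector $v$ to a basis vector $v'$, has \emph{weight} $k+\wt(v')-\wt(v)$. The weight of an operator is the largest weight of its terms. It is subadditive under products and does not increase under $X\mapsto X_+$. The operator $L_0$ has weight $0$, and the elements of $\T$ have negative weight.

\begin{lem}\label{lem:gradient}
Every homogeneous $a\in\WN$ has exactly one admissible gradient of the form
\begin{equation}\label{eq:X}
X_{ij}=\sum_{0\leq k<\max(N_i,N_j)}D^{-k-1}x_{ij,k},\qquad x_{ij,k}\in\WN.
\end{equation}
We denote it by $\vd{a}$. Every admissible gradient $X$ of $a$ satisfies $J(X)=J(\vd{a})$.
\end{lem}

\begin{proof}
Any $X$ can be written uniquely as $X_{ij}=(X_{ij})_++\sum_{k\geq0}D^{-k-1}x_{ij,k}$. We have $\Res(wD^lD^{-k-1}x)=\pm\delta_{kl}\,wx$. So $X$ is a gradient of $a$ if and only if
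\[
x_{ij,k}=\pm\frac{\delta a}{\delta u_{ji,k}}\qquad\text{for }k<\min(N_i,N_j),
\]
with signs fixed by the parities.

The entries of $L$ in the $i$-th row and in the $i$-th column have order at most $N_i$. By the first expression in \eqref{eq:J}, the map $J$ therefore kills every $X$ with $\ord X_{ij}<-\max(N_i,N_j)$ for all $i,j$. It also kills differential operators. Truncating $X$ to the form \eqref{eq:X} thus changes neither $J(X)$ nor the property of being a gradient, and the last assertion follows from the first.

By \eqref{eq:J}, $J(X)_{ij}$ is a differential operator of order less than $\max(N_i,N_j)$. Admissibility is therefore a system of equations $(i,j,l)$, each saying that the coefficient of $D^l$ in $J(X)_{ij}$ vanishes, in the unknowns $x_{ij,k}$, where
\[
\min(N_i,N_j)\leq k,l<\max(N_i,N_j).
\]
The relation $l=N_i+N_j-1-k$ is a bijection between unknowns and equations, and it preserves the weights of the corresponding terms.

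Consider the contribution of the single term $D^{-k-1}x$ in position $(i,j)$, where $x=x_{ij,k}$ is an unknown. Up to terms of smaller weight we may replace $L$ by $L_0$. The contribution is then concentrated in position $(i,j)$, where it equals
\[
(D^{N_i-k-1}x)_+D^{N_j}-D^{N_i}(D^{-k-1}xD^{N_j})_+ .
\]
The second term vanishes if $N_i>N_j$, and the first vanishes if $N_i<N_j$. The other one has leading term $\pm xD^l$. So $x$ enters its own equation as $\pm x$, and otherwise enters only equations of strictly smaller weight. The system is solved uniquely by descending induction on the weight.
\end{proof}

If all the $N_i$ are equal, there are no unknowns and $\vd{a}$ is the usual variational derivative.

\subsection{The quasideterminant of a Lax operator}\label{sec:quasi}

Let $\g=\gl(V)$, with a good grading for $f$. The grading comes from a grading of $V$, and $f$ is homogeneous. So we can choose a Jordan basis $f^kt_i$, $0\leq k<N_i$, which is homogeneous for both degree and parity. Put $b_i=\pm f^{N_i-1}t_i$, with signs to be fixed below. In this way $T$ and $B=\ker f$ become subspaces of $V$.

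Let $\tau$ and $\beta$ be the projections onto $T$ and $B$ along the remaining vectors of the Jordan basis. We identify $\Psi(B,T)$ with $\tau\Psi(V,V)\beta$, and similarly for the other pairs of spaces. In particular $LL^{-1}=\tau$ and $L^{-1}L=\beta$. Define an odd element $e\in\g(\frac12)$ by $et_i=0$ and $ef^kt_i=f^{k-1}t_i$ for $0<k<N_i$. Then
\begin{equation}\label{eq:ef}
fe=1-\tau,\qquad ef=1-\beta,\qquad\tau f=f\beta=0,\qquad e\tau=\beta e=0.
\end{equation}

Write a Lax operator as $\LL=M-f$, where $M=D+q$. The operators $Me$ and $eM$ are sums of terms of positive degree, so they are nilpotent. Hence the following are differential operators:
\begin{gather*}
G=-e(1-Me)^{-1}=-(1-eM)^{-1}e,\qquad P=\tau(1-Me)^{-1},\qquad R=(1-eM)^{-1}\beta,\\
\Phi(\LL)=\tau MR=\sum_{k\geq0}\tau M(eM)^k\beta\ \in\Psi(B,T).
\end{gather*}

\begin{lem}\label{lem:schur}
We have $P=1-\LL G$ and $P\LL=\LL R=\Phi(\LL)$. Moreover $d(\Phi(\LL))=P\,d(\LL)R$ for all $d$.
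\end{lem}

\begin{proof}
By \eqref{eq:ef}, $\LL e=\tau-(1-Me)$ and $e\LL=\beta-(1-eM)$. Hence $P=1-\LL G$ and $R=1-G\LL$, so that $P\LL=\LL R$. Since $\tau P=P$ and $\tau f=0$, this operator equals $\tau\LL R=\tau MR$. Finally,
\[
d(\tau MR)=\tau\big(1+M(1-eM)^{-1}e\big)\,d(M)R=P\,d(\LL)R.\qedhere
\]
\end{proof}

From now on, $U$ is the span of the maps which send $b_j$ to $f^kt_i$, for some $k<\min(N_i,N_j)$, and kill the other vectors of the Jordan basis. This is the super version of the slice used in \cite{DSKV16}. Note that
\begin{equation}\label{eq:Ue}
x\beta=x\quad\text{and}\quad xe=0\qquad\text{for all }x\in U.
\end{equation}

\begin{lem}\label{lem:iso}
We have $\bo_+=U\oplus[f,\n]$. For a suitable choice of signs in the $b_i$, we have $\Phi(D-f)=L_0$, and $L\mapsto\Phi(\LL^c)$ defines an isomorphism of differential superalgebras $\WN\to\W(\bar\g,f)$.
\end{lem}

\begin{proof}
Let $x\in\g$ have a definite parity. We look for $y$ of the opposite parity such that $x-[f,y]$ kills $f^kt_j$ for all $k<N_j-1$. This condition is the recursion
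\[
y(f^{k+1}t_j)=(-1)^{p(y)}(fy-x)(f^kt_j),
\]
in which the values $y(t_j)$ are free. Adding $v$ to $y(t_j)$ changes $(x-[f,y])(b_j)$ by $\pm f^{N_j}v$. The vectors $f^kt_i$ with $k<\min(N_i,N_j)$ form a basis of $V/f^{N_j}V$, so $\g=U\oplus[f,\g]$. The space $U$ is graded, and $[f,\g]$ contains all elements of negative degree. Hence $U\subset\bo_+$, and the first claim follows.

Write $\LL^c=D-f+q^c$, and let $w_{ij,k}$ be the coordinates of $q^c$. By \eqref{eq:Ue}, $Me=De$. Therefore
\[
\Phi(\LL^c)=P\LL^c\beta=\sum_{k\geq0}\tau(De)^k(D+q^c)\beta .
\]
Its $(i,j)$ entry is $\pm\delta_{ij}D^{N_i}+\sum_{k<\min(N_i,N_j)}\pm D^kw_{ij,k}$. Choose the sign of $b_i$ so that the first sign is $+$. The image of $u_{ij,k}$ is then $\pm w_{ij,k}$ plus a linear combination of derivatives of the $w_{ij,l}$ with $l>k$. This substitution is invertible, and Proposition \ref{prop:canonical} applies.
\end{proof}

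\subsection{Identification of the brackets}

We identify $\WN$ with $\W(\bar\g,f)$ by Lemma \ref{lem:iso}, so that $L=\Phi(\LL^c)$.

\begin{thm}\label{thm:gl}
Let $f$ be an odd nilpotent element of $\g=\gl(m|n)$, with any good grading. For every odd $a\in\W(\bar\g,f)$,
\begin{equation}\label{eq:main}
H_a(L)=-J\Big(\vd{a}\Big),
\end{equation}
and this identity determines the $\chi$-bracket. For all homogeneous $a$ and $b$,
\begin{equation}\label{eq:main2}
\{\smallint a,\smallint b\}=(-1)^{p(a)}\Tr\Big(J\Big(\vd{a}\Big)\vd{b}\Big).
\end{equation}
\end{thm}

\begin{proof}
Write $\LL=\LL^c$. Let $a$ be odd, take $\xi$ from Lemma \ref{lem:xi}, and put
\[
X=L^{-1}P\xi\tau\in\Psi(T,B).
\]
We show that $J(X)=-H_a(L)$ and that $X$ is a gradient of $a$.

By Lemma \ref{lem:schur},
\[
H_a(L)=P[\LL,\xi]R=L\xi R-P\xi L.
\]
Hence $XL=\beta\xi R-L^{-1}H_a(L)$. As $H_a(L)\in\T$, equation \eqref{eq:neg} gives $(XL)_+=\beta\xi R$. Moreover $LX=P\xi\tau$ is a differential operator. Therefore
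\[
J(X)=P\xi L-L\xi R=-H_a(L)\in\T.
\]

Next, $[\LL,\xi]=H_a(\LL)$ takes values in $U$, so $[\LL,\xi]G=0$ by \eqref{eq:Ue}. From $P\LL=L$ we get $L^{-1}P=\beta\LL^{-1}$. Thus
\[
XP=\beta\LL^{-1}\xi(1-\LL G)=\beta\LL^{-1}\xi-\beta\xi G.
\]
The last term is a differential operator, $\LL^{-1}$ has leading term $D^{-1}$, and $\xi$ is even. So $\Res(XP)=\beta\xi$. For any $d$, we have $d(\LL)R=d(\LL)\beta=d(\LL)$ by \eqref{eq:Ue}. Since $P$ is even, Lemmas \ref{lem:schur} and \ref{lem:xi} give
\[
\Tr(d(L)X)=\Tr(d(\LL)XP)=\int\str(d(\LL)\xi)=\int d(a).
\]

So $X$ is an admissible gradient of $a$, and \eqref{eq:main} follows from Lemma \ref{lem:gradient}. It determines the $\chi$-bracket by Section \ref{sec:PVA}. For odd $a$, formula \eqref{eq:main2} follows by taking $d=H_a$ in the definition of a gradient of $b$. For even $a$, choose an odd constant $\theta$ not occurring in $a$ or $b$, and apply the odd case to $\theta a$, using
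\begin{equation}\label{eq:theta}
H_{\theta a}=-\theta H_a,\qquad\vd{(\theta a)}=-\theta\vd{a},\qquad J(-\theta X)=\theta J(X).\qedhere
\end{equation}
\end{proof}

\begin{example}
Let $\g=\gl(2|1)$, $(N_1,N_2)=(2,1)$ and $\epsilon_1=\epsilon_2=0$. Then
\[
L=\begin{pmatrix}D^2+uD+v&x\\ y&D+z\end{pmatrix},
\]
with $u,x,z$ odd and $v,y$ even. Take $a=x\varphi$ for an even test function $\varphi$. The operator whose only nonzero entry is $X_{21}=D^{-1}\varphi+D^{-2}\alpha$ is a gradient of $a$ for every odd $\alpha$. With $c=D(\varphi)-u\varphi+\alpha$, one finds $J(X)_{12}=0$ and
\[
J(X)_{21}=(\alpha-z\varphi)D+v\varphi-D(c)-zc.
\]
So $X$ is admissible exactly when $\alpha=z\varphi$, and \eqref{eq:main} gives
\[
\{x\,{}_D\,y\}=(D+z)(D+z-u)-v.
\]
\end{example}

\section{Skew-adjoint operators and the W-algebras of $\osp(m|2n)$}\label{sec:osp}

\subsection{Adjoints and quasideterminants}

Let $V=\mathbb C^{m|2n}$ carry an even nondegenerate supersymmetric form. For $x\in\g=\gl(V)$, define $x^*$ by $\langle xv,w\rangle=(-1)^{p(x)p(v)}\langle v,x^*w\rangle$. Then $\g$ is the orthogonal sum of
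\[
\kk=\osp(V)=\{x\mid x^*=-x\}\qquad\text{and}\qquad\pp=\{x\mid x^*=x\}.
\]
The adjoint of scalar operators fixes $\A$, sends $D$ to $-D$ and preserves residues \cite[\S3.1]{CS24}. We put $(x\otimes Y)^*=x^*\otimes Y^*$. On $\Psi(V,V)$ we then have $(XY)^*=(-1)^{p(X)p(Y)}Y^*X^*$ and $\Tr X^*=\Tr X$.

Let $f$ and $f'$ be the odd lowering and raising operators of a subalgebra $\osp(1|2)\subset\kk$. Its Dynkin grading is good for both $\kk$ and $\g$, and is preserved by $*$. As an $\osp(1|2)$-module, $V$ is a direct sum of irreducible modules. Each of them is a single Jordan block of odd size, and modules of different dimensions are orthogonal. We take for the $t_i$ their highest weight vectors, so that
\begin{equation}\label{eq:deg}
\deg t_i=\tfrac14(N_i-1)=-\deg b_i .
\end{equation}
Now $\tau$ is the projection onto $\ker f'$ along $\im f$, and $\beta$ is the projection onto $\ker f$ along $\im f'$. Hence $\tau^*=\beta$, and $*$ preserves $\Psi(B,T)$. It also preserves $\T$, because blocks of different sizes are orthogonal.

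\begin{lem}\label{lem:adj}
For every Lax operator $\LL$ of $\g$, we have $\Phi(-\LL^*)=-\Phi(\LL)^*$. In particular $L_0^*=-L_0$.
\end{lem}

\begin{proof}
Taking adjoints in $ef=1-\beta$ and $e\tau=0$ gives $fe^*=1-\tau$ and $\beta e^*=0$. So $e^*-e$ has image in $\ker f\cap\ker\beta=0$, that is, $e^*=e$. Reversing the order of $2k+1$ odd factors produces the sign $(-1)^k$. Hence
\[
\big(\tau M(eM)^k\beta\big)^*=(-1)^k\tau M^*(eM^*)^k\beta.
\]
Since $-\LL^*=-M^*-f$, summing over $k$ proves the lemma.
\end{proof}

The space $U$ need not be stable under $*$, and $\Phi$ need not be gauge invariant. The next lemma replaces both properties.

\begin{lem}\label{lem:rigid}
Let $\LL_1$ and $\LL_2$ be gauge equivalent Lax operators of $\g$. If $\Phi(\LL_1)$ and $\Phi(\LL_2)$ both lie in $L_0+\T$, then they are equal.
\end{lem}

\begin{proof}
Write $g\LL_1=\LL_2g$ and $L_i=\Phi(\LL_i)$. Let $P_2$ and $R_1$ be the operators of Section \ref{sec:quasi} for $\LL_2$ and $\LL_1$. Lemma \ref{lem:schur} gives $P_2gL_1=L_2gR_1$. We have $P_2g\tau=\tau+\alpha$ and $\beta gR_1=\beta+\alpha'$, where the differential operators $\alpha\in\Psi(T,T)$ and $\alpha'\in\Psi(B,B)$ are sums of terms of positive degree. Thus
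\begin{equation}\label{eq:rigid}
\alpha L_1-L_2\alpha'=L_2-L_1\in\T.
\end{equation}
By \eqref{eq:deg}, $\alpha_{ij}=0$ unless $N_i>N_j$, and $\alpha'_{ij}=0$ unless $N_i<N_j$.

Suppose that $\alpha$ and $\alpha'$ are not both zero, and let $w$ be the larger of their weights. The terms of weight $w$ on the left of \eqref{eq:rigid} are those of $\alpha L_0-L_0\alpha'$. The two summands occupy disjoint sets of positions, so they do not cancel. Their nonzero entries, $\alpha_{ij}D^{N_j}$ and $D^{N_i}\alpha'_{ij}$, have order at least $\min(N_i,N_j)$. So the left side of \eqref{eq:rigid} is not in $\T$, a contradiction. Hence $\alpha=\alpha'=0$ and $L_1=L_2$.
\end{proof}

\subsection{The orthosymplectic bracket}

Let $\sigma$ be the involution of $\V(\bar\g)$ which is $1$ on $\bar\kk$ and $-1$ on $\bar\pp$. It preserves the affine bracket and commutes with $\rho$, so it acts on $\WN=\W(\bar\g,f)$. Let $\pi:\V(\bar\g)\to\V(\bar\kk)$ be the differential algebra homomorphism which fixes $\bar\kk$ and kills $\bar\pp$. Finally, let $\WS$ be the quotient of $\WN$ by the differential ideal generated by the coefficients of $L+L^*$.

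\begin{lem}\label{lem:restrict}
\leavevmode
\begin{enumerate}
\item We have $\sigma(L)=-L^*$.
\item The map $\pi$ induces an isomorphism of differential superalgebras $\WS\to\W(\bar\kk,f)$.
\item If $a\in\WN$ is odd and $\sigma(\smallint a)=\smallint a$, then $\pi\circ H_a=H_{\pi(a)}\circ\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\sigma(\LL^u)=-(\LL^u)^*$, and both $\sigma$ and $\LL\mapsto-\LL^*$ preserve gauge equivalence. So $\sigma(\LL^c)$ and $-(\LL^c)^*$ are gauge equivalent. By Lemma \ref{lem:adj}, their images under $\Phi$ are $\sigma(L)$ and $-L^*$, and both lie in $L_0+\T$. Apply Lemma \ref{lem:rigid}.

(2) Since $\ad f$ preserves $\kk$ and $\pp$, the space $[f,\n]$ has a graded complement in $\bo_+$ of the form $U_\kk\oplus U_\pp$, with $U_\kk\subset\kk$ and $U_\pp\subset\pp$. Let $\LL'=\exp(\ad\nu)\LL^u$ be canonical for this complement. The operators $\sigma(\LL')$ and $-(\LL')^*$ are canonical too. They are obtained from $\sigma(\LL^u)$ by the gauge transformations $\exp\sigma(\nu)$ and $\exp(-\nu^*)$. Lemma \ref{lem:free} gives
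\[
\sigma(\nu)=-\nu^*,\qquad\sigma(\LL')=-(\LL')^*.
\]
As $\pi\sigma=\pi$, both $\pi(\nu)$ and $\pi(\LL')-D$ take values in $\kk$. So $\pi(\LL')$ is the canonical form of $\pi(\LL^u)$, which is the universal Lax operator of $\kk$.

Now apply Proposition \ref{prop:canonical} to $\g$ and to $\kk$. The generators of $\WN$ attached to $U_\kk$ are fixed by $\sigma$ and are mapped by $\pi$ to free generators of $\W(\bar\kk,f)$. Those attached to $U_\pp$ change sign under $\sigma$ and are killed by $\pi$. Hence $\pi$ maps $\WN$ onto $\W(\bar\kk,f)$, and its kernel is generated by the elements $w-\sigma(w)$. As a differential ideal, it is generated by those with $w=u_{ij,k}$. We conclude by (1).

(3) After averaging we may assume $\sigma(a)=a$. The variational derivatives of $a$ with respect to $\bar\pp$ change sign under $\sigma$, so $\pi$ kills them. Hence $\pi(\xi_a)=\xi_{\pi(a)}$, and Lemma \ref{lem:affine} gives $\pi\circ H_a^{\mathrm{aff}}=H_{\pi(a)}^{\mathrm{aff}}\circ\pi$. Finally, $\pi$ commutes with $\rho$ because $(f|\pp)=0$.
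\end{proof}

We keep the notation $L$ and $J$ over $\WS$. The map $d\mapsto d(L)$ identifies the even evolutionary derivations of $\WS$ with the odd part of
\[
\T^{\mathrm{sk}}=\{Z\in\T\mid Z^*=-Z\}.
\]
Gradients of elements of $\WS$ are defined as in Definition \ref{def:gradient}, using these derivations. Such a gradient $X$ is \emph{admissible} if $J(X)\in\T^{\mathrm{sk}}$.

\begin{thm}\label{thm:osp}
For every embedding of $\osp(1|2)$ in $\osp(m|2n)$, we have $\W(\overline{\osp}(m|2n),f)\simeq\WS$. Every homogeneous element $a$ has an admissible gradient. For any admissible gradient $X$ of $a$ and any gradient $Y$ of $b$,
\[
\{\smallint a,\smallint b\}=(-1)^{p(a)}\Tr\big((LX)_+LY-L(XL)_+Y\big).
\]
If $a$ is odd, then $H_a(L)=-J(X)$.
\end{thm}

\begin{proof}
The isomorphism is Lemma \ref{lem:restrict}(2). Choose a $\sigma$-invariant lift $\tilde a\in\WN$ of $a$, and put $X_a=\pi(\vd{\tilde a})$. Every $d$ lifts to $\WN$, so $X_a$ is a gradient of $a$. Multiplying by an odd constant as in \eqref{eq:theta}, we may assume that $a$ is odd. Theorem \ref{thm:gl} and Lemma \ref{lem:restrict}(3) then give $H_a(L)=-J(X_a)$. In particular $X_a$ is admissible.

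For even operators $C$ and $C'$ we have $\Tr(C_+C')+\Tr(C'_+C)=\Tr(CC')$. For odd $X$ and $Y$ we have $\Tr(J(X)Y)=\Tr((LX)_+LY)+\Tr((XL)_+YL)$. Together these give
\[
\Tr(J(X)Y)+\Tr(J(Y)X)=\Tr(LXLY)+\Tr(XLYL)=0.
\]
Now let $X$ be any admissible gradient of $a$, and define $d$ by $d(L)=J(X)+H_a(L)$. For every odd $b$,
\[
\int d(b)=-\Tr(J(X_b)X)+\{\smallint a,\smallint b\}=\{\smallint b,\smallint a\}+\{\smallint a,\smallint b\}=0.
\]
Taking for $b$ a generator multiplied by a test function shows that $d=0$. Hence $H_a(L)=-J(X)$, and pairing with $Y$ gives the bracket.
\end{proof}

\section{Integrable hierarchies}

\subsection{The operator attached to the longest blocks}

We return to the setting of Theorem \ref{thm:gl}. Put $N=N_1$, choose a nonempty subset $I\subset\{i\mid N_i=N\}$, and let $I'$ be its complement in $\{1,\dots,r\}$. Let $T_I$ and $B_I$ be spanned by the $t_i$ and the $b_i$ with $i\in I$. Operators between these subspaces are extended by zero, and $\tau_I$ is the projection onto $T_I$. By Lemma \ref{lem:iso}, the block $(L_0)_{II}$ equals $D^NS$, where $S=\pm e^{N-1}:B_I\to T_I$. Following \cite{DSKV16}, consider the quasideterminant
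\[
A=\big(L_{II}-L_{II'}(L_{I'I'})^{-1}L_{I'I}\big)S^{-1}=D^N+uD^{N-1}+\cdots\ \in\Psi(T_I,T_I).
\]
The leading term is as stated because $(L_{I'I'})^{-1}L_{I'I}$ has negative order. The operator $A$ has parity $N$, the coefficient $u$ is odd, and $A^{-1}=SL^{-1}\tau_I$. Put $E=ASL^{-1}$, which is even, and $F=L^{-1}A$. Then
\begin{equation}\label{eq:EF}
EL=AS,\qquad LF=A,\qquad E\tau_I=SF=\tau_I,\qquad d(A)=E\,d(L)F.
\end{equation}

\begin{lem}\label{lem:corner}
Let $a\in\WN$ be odd, and let $Y\in\Psi(T_I,T_I)$ of parity $N$ satisfy $\smallint d(a)=\Tr(d(A)Y)$ for all $d$. Then $FYE$ is an admissible gradient of $a$, and
\[
H_a(L)=(AYE)_-L-L(FYA)_-S,\qquad H_a(A)=A(YA)_+-(AY)_+A.
\]
\end{lem}

\begin{proof}
By \eqref{eq:EF}, $X=FYE$ is a gradient of $a$, and $-J(X)=(AYE)_-L-L(FYA)_-S$. The $(i,j)$ entry of the first term vanishes unless $i\in I$, in which case its order is less than $N_j=\min(N_i,N_j)$. The $(i,j)$ entry of the second term vanishes unless $j\in I$, in which case its order is less than $N_i=\min(N_i,N_j)$. So $X$ is admissible, and Theorem \ref{thm:gl} gives $H_a(L)$. By \eqref{eq:EF},
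\[
H_a(A)=EH_a(L)F=(AY)_-A-A(YA)_-=A(YA)_+-(AY)_+A.\qedhere
\]
\end{proof}

\subsection{Hamiltonians and Lax equations}

Put $\nabla=D+u$, and define an even monic operator $K$ of order $2s$ by
\[
K=A\quad\text{if }N=2s,\qquad\qquad K=A\nabla\quad\text{if }N=2s-1.
\]
Since $\partial$ commutes with all operators up to terms of lower order, the usual recursion gives a unique even root $K^{1/s}=\partial+\cdots$. For $k\geq1$, put
\[
h_k=-\frac sk\str\Res K^{k/s},\qquad
\Omega_k=\begin{cases}(K^{k/s})_+&\text{if $N$ is even,}\\ (K^{k/s}\nabla^{-1})_+\nabla&\text{if $N$ is odd.}\end{cases}
\]
The elements $h_k$ are odd in both cases. Writing $K$ and $K^{k/s}$ as powers of $K^{1/s}$ and using the cyclicity of $\Tr$, we get
\begin{equation}\label{eq:dh}
\int d(h_k)=-\Tr\big(d(K)K^{k/s-1}\big).
\end{equation}

\begin{lem}\label{lem:lax}
For all $k,l\geq1$ we have $H_{h_k}(K)=[\Omega_k,K]$ and $\{\smallint h_k,\smallint h_l\}=0$.
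\end{lem}

\begin{proof}
If $N$ is even, the Lax equation is Lemma \ref{lem:corner} with $Y=-K^{k/s-1}$.

Let $N$ be odd. Put $C=K^{k/s}\nabla^{-1}=K^{k/s-1}A$ and $\gamma=\Res C$. Then $C$ is odd and $\gamma$ is even. Since $d(K)=d(A)\nabla+A\,d(u)$, equation \eqref{eq:dh} becomes
\[
\int d(h_k)=-\Tr\big(d(A)\nabla K^{k/s-1}\big)+\int\str(d(u)\gamma)=\Tr(d(A)Y),
\]
where $Y=-\nabla K^{k/s-1}+A^{-1}\gamma$. We have $AY=\gamma-C\nabla$ and $YA=A^{-1}\gamma A-\nabla C$. Moreover,
\[
(C\nabla)_+=C_+\nabla+\gamma,\qquad(\nabla C)_+=\nabla C_++\gamma,\qquad(A^{-1}\gamma A)_+=\gamma.
\]
Lemma \ref{lem:corner} and the identity $C\nabla A=A\nabla C$ now give
\begin{equation}\label{eq:HA}
H_{h_k}(A)=C_+\nabla A-A\nabla C_+=A\nabla C_--C_-\nabla A.
\end{equation}
As $u$ and $N$ are odd, the terms of order $N$ cancel in $A\nabla$ and in $\nabla A$. So both operators equal $\partial^s$ up to terms of order at most $N-1$. The commutator $[\partial^s,C_-]$ has order at most $2s-3=N-2$. Hence the last expression in \eqref{eq:HA} has order at most $N-2$, which means that $H_{h_k}(u)=0$. Therefore
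\[
H_{h_k}(K)=H_{h_k}(A)\nabla=[C_+\nabla,K]=[\Omega_k,K].
\]

In both cases, \eqref{eq:dh} gives $\{\smallint h_k,\smallint h_l\}=-\Tr([\Omega_k,K]K^{l/s-1})=0$.
\end{proof}

\begin{lem}\label{lem:indep}
Suppose that $N\geq3$, or that $r\geq2$ and $I=\{1\}$. Then the derivations $H_{h_k}$ with $k$ prime to $s$ are linearly independent over $\mathbb C$.
\end{lem}

\begin{proof}
First let $N\geq3$, so that $s\geq2$. Let $\psi$ be a free differential variable of parity $N$, and consider the specialization
\begin{equation}\label{eq:spec}
L\mapsto L_0+ZS,\qquad Z=\begin{cases}\psi&\text{if $N$ is even,}\\ \psi\,\partial^{s-2}+\partial^{s-2}\psi&\text{if $N$ is odd.}\end{cases}
\end{equation}
It sends $\nabla$ to $D$ and $K$ to $\partial^s+ZD^{2s-N}$. We compute the part of $[\Omega_k,K]$ which is linear in $\psi$.

Represent the operator $\partial^i(\psi)\,\partial^jD^{2s-N}$ by the monomial $x^iy^j$. Then $[\partial^k,\cdot\,]$ is multiplication by $\Delta_k=(x+y)^k-y^k$. The operator $ZD^{2s-N}$ is represented by a nonzero homogeneous polynomial $z$ with $\deg_yz\leq s-2$. Since $[K,K^{k/s}]=0$, the linear part of $K^{k/s}$ is $z\Delta_k/\Delta_s$, expanded in powers of $y^{-1}$. Its polynomial part in $y$ is the linear part of $\Omega_k$. So the linear part of $[\Omega_k,K]$ is
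\[
z\Delta_k-\Delta_s\,(z\Delta_k/\Delta_s)_+ ,
\]
the remainder of $z\Delta_k$ modulo $\Delta_s$ in $\mathbb C(x)[y]$. If $k$ is prime to $s$, then $\Delta_k$ and $\Delta_s$ are coprime, because a common root would satisfy $(x+y)/y=1$. Also $\deg_yz<s-1=\deg_y\Delta_s$. So the remainder is nonzero. It is homogeneous of degree $k+\deg z$, and the independence follows.

Now let $N\leq2$, $r\geq2$ and $I=\{1\}$. Send all generators to zero except $v=u_{12,0}$. Then $K=\partial$, $F=S^{-1}$ and $E=(1,-vD^{-N_2},0,\dots,0)$. The operator $Y$ in the proof of Lemma \ref{lem:lax} satisfies $AY=YA=-\partial^k$. By Lemma \ref{lem:corner}, $H_{h_k}(L_{12})$ specializes to $(\partial^kvD^{-N_2})_-D^{N_2}=\partial^k(v)$. These elements are linearly independent.
\end{proof}

\begin{lem}\label{lem:biham}
If $N$ is even, $\WN$ has a second SUSY PVA bracket, compatible with the first, whose Hamiltonian derivations $H'$ satisfy $H'_{h_{k+s}}=H_{h_k}$ for all $k\geq1$.
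\end{lem}

\begin{proof}
Here $S$ is an odd element of $\T$. So $L\mapsto L+cS$ is an automorphism of $\WN$ for every $c\in\mathbb C$. It transforms $J$ into $J+cJ'$, where
\[
J'(X)=(LX)_+S-S(XL)_++(SX)_+L-L(XS)_+=(LX_-)_+S-S(X_-L)_+ .
\]
The entry $((LX_-)_+S)_{ij}$ vanishes unless $j\in I$, and its order is less than $N_i$. The last term is treated symmetrically. So $J'(X)\in\T$ for all $X$, and $J$ and $J+cJ'$ have the same admissible gradients.

Transport the bracket of $\WN$ by this automorphism. By Theorem \ref{thm:gl}, the new Hamiltonian derivation of an odd element $a$ sends $L$ to $-J(X)-cJ'(X)$, for any admissible gradient $X$ of $a$. We obtain a family of SUSY PVA brackets which is affine in $c$. The coefficient of $c$ is therefore a compatible SUSY PVA bracket, with $H'_a(L)=-J'(X)$.

By Lemma \ref{lem:corner}, $X_k=-FK^{k/s-1}E$ is an admissible gradient of $h_k$. Equation \eqref{eq:EF} gives
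\[
LX_{k+s}S=SX_{k+s}L,\qquad SX_{k+s}=LX_k,\qquad X_{k+s}S=X_kL.
\]
Hence $J'(X_{k+s})=J(X_k)$.
\end{proof}

\begin{lem}\label{lem:sigma}
In the setting of Section \ref{sec:osp}, take $I=\{i\mid N_i=N\}$. Then $\sigma(\smallint h_k)=(-1)^{k+1}\smallint h_k$, and the specialization \eqref{eq:spec} factors through $\WS$.
\end{lem}

\begin{proof}
Here $N=2s-1\geq3$, and $S=\pm e^{N-1}$ on all of $V$. So $S$ is even and $S^*=(-1)^{s-1}S$. Since $Z^*=(-1)^sZ$, the operator $L_0+ZS$ is skew-adjoint. This proves the second claim.

For $Y\in\Psi(T_I,T_I)$, put $Y^\dagger=SY^*S^{-1}$. This is an anti-automorphism of superalgebras which preserves orders and $\Tr$, and $D^\dagger=-D$. As $L$ and $A$ are odd, we have $(L^{-1})^*=-(L^*)^{-1}=\sigma(L^{-1})$ and $(A^{-1})^\dagger=-(A^\dagger)^{-1}$. Hence
\[
\sigma(A^{-1})=S(L^{-1})^*\tau_I=(-1)^{s-1}(A^{-1})^\dagger,\qquad\text{so}\qquad\sigma(A)=(-1)^sA^\dagger .
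\]
Since $A-\nabla\partial^{s-1}$ has order at most $N-2$, comparing the two leading terms gives $\sigma(\nabla)=-\nabla^\dagger$. Therefore
\[
\sigma(K)=(-1)^{s+1}A^\dagger\nabla^\dagger=(-1)^s(\nabla K\nabla^{-1})^\dagger.
\]
By uniqueness of monic roots, $\sigma(K^{k/s})=(-1)^k(\nabla K^{k/s}\nabla^{-1})^\dagger$. Finally, $\Tr(\nabla K^{k/s}\nabla^{-1})=-\Tr K^{k/s}$ because $\nabla$ is odd.
\end{proof}

\begin{thm}\label{thm:int}
\leavevmode
\begin{enumerate}
\item Let $f$ be an odd nilpotent element of $\gl(m|n)$ with $m+n\geq3$, and take $I=\{1\}$. The functionals $\smallint h_k$, $k\geq1$, are in involution in $\W(\overline{\gl}(m|n),f)$. Their Hamiltonian derivations $d/dt_k$ are even, commute pairwise, and satisfy
\[
\frac{dK}{dt_k}=[\Omega_k,K].
\]
Those with $k$ prime to $s$ are linearly independent. If $N$ is even, the hierarchy is bi-Hamiltonian. If $N\geq3$, all of this holds for every choice of $I$.
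\item Let $f$ come from an embedding of $\osp(1|2)$ in $\osp(m|2n)$, and take $I=\{i\mid N_i=N\}$. The functionals $\smallint\pi(h_k)$ with $k$ odd are in involution in $\W(\overline{\osp}(m|2n),f)$. Their Hamiltonian derivations are even, commute pairwise, and satisfy the same Lax equations. Those with $k$ prime to $2s$ are linearly independent.
\end{enumerate}
\end{thm}

\begin{proof}
If $m+n\geq3$, then $N\geq3$ or $r\geq2$. So (1) follows from Lemmas \ref{lem:lax}, \ref{lem:indep} and \ref{lem:biham}, since functionals in involution have commuting derivations.

For (2), Lemmas \ref{lem:sigma} and \ref{lem:restrict}(3) give $H_{\pi(h_k)}\circ\pi=\pi\circ H_{h_k}$ for odd $k$. So the Lax equations and the involution property descend to $\WS$. The specialization \eqref{eq:spec} factors through $\WS$, so the proof of Lemma \ref{lem:indep} applies to the induced derivations.
\end{proof}

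\end{document}
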